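\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\TV}[1]{\lVert #1 \rVert_{\textup{TV}}}
\newcommand{\mix}{\textup{mix}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title[The open TASEP mixes in time $N^{3/2}$]
{An elementary proof that the open TASEP at maximal current mixes in time $N^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{totally asymmetric simple exclusion process, mixing times, height function, geodesics, BK inequality}
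\subjclass[2020]{Primary: 60K35; Secondary: 60J27}

\begin{abstract}
We give a short proof that the totally asymmetric simple exclusion process (TASEP) on $N$ sites with entry and exit rates $\alpha,\beta\geq\frac12$ has a mixing time of order $N^{3/2}$. This result is due to Schmid up to a logarithmic factor, which was removed by Schmid and Sly. Our proof replaces their moderate deviation estimates for last passage percolation by two identities for the generator, each checked in a few lines. The constants are uniform in $\alpha$ and $\beta$, and the argument also shows that there is no cutoff.
\end{abstract}
\maketitle

\section{Introduction}

In the TASEP with open boundaries, particles enter a segment from the left, hop to the right without overtaking, and leave at the other end. When both reservoirs are fast enough, the bulk limits the flow, and the process is in its maximal current phase. It then forgets its initial state on the Kardar--Parisi--Zhang time scale $N^{3/2}$. For total-variation mixing, this was established by Schmid \cite{S} and sharpened by Schmid and Sly \cite{SS}. Their proofs build on a series of fine estimates for exponential last passage percolation, which in turn rest on exact formulas and random matrix theory.

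In this paper, we derive the same result directly from the Poisson clocks of the process. Besides textbook tools, we only use the BK inequality, the FKG inequality, and the order of the mean height of a Dyck path.

\subsection{Model and results}

Let $[N]:=\{1,\dots,N\}$ and $\Omega_N:=\{0,1\}^N$, where $\eta(x)=1$ means that there is a particle at site $x$. We write $|\eta|$ for the number of particles. The \textbf{TASEP with parameters} $(\alpha,\beta)$ is the Markov chain $(\eta_t)_{t\geq0}$ on $\Omega_N$ with the following moves. A particle at $x<N$ jumps to $x+1$ at rate $1$ if this site is empty. An empty site $1$ is filled at rate $\alpha>0$, and a particle at $N$ is removed at rate $\beta>0$. Let $\mu_N$ be the stationary distribution, and set
\[
d_N(t):=\max_{\eta\in\Omega_N}\TV{\P(\eta_t\in\cdot\mid\eta_0=\eta)-\mu_N},
\]
where $\TV{\nu-\mu}:=\max_A(\nu(A)-\mu(A))$. For $\varepsilon\in(0,1)$, the \textbf{mixing time} is $t^N_\mix(\varepsilon):=\inf\{t\geq0\colon d_N(t)<\varepsilon\}$. The \textbf{maximal current phase} is the region $\alpha,\beta\geq\frac12$. Throughout, $C$ denotes a universal constant which may change from line to line.

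\begin{theorem}\label{thm:upper}
There are universal constants $C$ and $N_0$ such that for all $\alpha,\beta\geq\frac12$, all $\varepsilon\in(0,1)$ and all $N\geq N_0$,
\[
t^N_\mix(\varepsilon)\leq C\log(2/\varepsilon)\,N^{3/2}.
\]
\end{theorem}

This contains both upper bounds of \cite{S}, namely order $N^{3/2}\log N$ in the whole phase and order $N^{3/2}$ in the triple point $\alpha=\beta=\frac12$. We also recover the lower bound of \cite{S}.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that for all $\alpha,\beta\geq\frac12$ and all $\varepsilon\in(0,1)$,
\[
\liminf_{N\to\infty}\frac{t^N_\mix(\varepsilon)}{N^{3/2}}\geq c(1-\varepsilon)^6.
\]
\end{theorem}

One speaks of \textbf{cutoff} if $t^N_\mix(1-\varepsilon)/t^N_\mix(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$. Our proof rules this out with no additional work.

\begin{corollary}\label{cor:cutoff}
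For all $\alpha,\beta\geq\frac12$, the TASEP with parameters $(\alpha,\beta)$ has no cutoff.
\end{corollary}

\subsection{Related work}

Gantert, Nestoridi and Schmid \cite{GNS} conjectured the order $N^{3/2}$ and the absence of cutoff for asymmetric exclusion processes in the maximal current phase. In \cite{S}, the TASEP is mapped to last passage percolation on a strip, second class particles are mapped to competition interfaces, and geodesics are shown to coalesce using moderate deviation estimates in the plane and in the half-quadrant. Coalescence in that model couples two processes only up to a time shift. In \cite{S}, a union bound over second class particles avoids this issue and costs a factor $\log N$. In \cite[Section~5.5]{SS}, the shift is removed by modifying the environment, with the coalescence estimate of \cite{S} as an input. Partially asymmetric dynamics in the triple point are studied in \cite{FS}, and exact transition probabilities for the open TASEP were recently found in \cite{LYZ}.

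Several of our ingredients come from earlier work. We represent heights by paths which avoid the Poisson clocks. This is a form of Sepp\"al\"ainen's variational coupling \cite{Sep}; see the backwards paths in \cite{BF} and the Poisson-avoiding metric of Dauvergne and Zhang \cite{DZ}. The idea of forcing geodesics to meet by combining one exceptionally good path with the BK inequality is due to Dey, Joseph and Peled \cite{DJP}, and is also used in \cite{S}. Geodesics which cross the strip are used to couple processes in \cite[Section~5]{S}, and currents for different boundary rates are compared in \cite{FS,GNS}. Perturbing the density by $t^{-1/3}$ is the basic device of \cite{BCS,BS}, where fluctuations of order $t^{1/3}$ are obtained by couplings.

The description of $\mu_N$ by pairs of lattice paths goes back to Shapiro and Zeilberger \cite{SZ} for $\alpha=\beta=1$; see \cite{BZ,DEHP,DS} for general parameters. Our Lemma~\ref{lem:pairs} is a time-dependent version of it, close in spirit to the two-row chain of Duchi and Schaeffer \cite{DS} and to the two-layer measures of \cite{BCY}. Lemma~\ref{lem:exp} identifies one simple eigenvector of the deformed generator studied in \cite{CN,LYZ}. We use it in the way that the exponential moment identity of \cite{EJS} is used in last passage percolation. Our contribution is to show that these two identities suffice to determine the order of the mixing time.

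\subsection{Intuition for the $N^{3/2}$-mixing time}

On a segment of size $n$ with $\alpha=\beta=1$, the stationary height function grows at speed $\frac12+O(1/n)$ and varies by order $\sqrt n$ along the segment. The two errors $t/n$ and $\sqrt n$ balance when $t=n^{3/2}$. Accordingly, for $T$ of order $N^{3/2}$, all geodesics of duration $T$ have length $T/2+O(\sqrt N)$.

Let $p(r)$ be the probability that some path of duration $T$ has length at most $T/2-r\sqrt N$. Every geodesic of duration $3T$ can use such a shortcut at a cost of order $\sqrt N$. So if two geodesics stay disjoint, there must be two disjoint shortcuts. If geodesics almost never met, the BK inequality would thus give $p(r+O(1))\lesssim p(r)^2$, and $p$ would decay doubly exponentially. However, the height function dips at least as deep as a random walk bridge, so the decay of $p$ is at most Gaussian.

\subsection{Outline of the paper}

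Sections~\ref{sec:particles} and~\ref{sec:heights} contain the couplings, the two identities and their consequences. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} and Corollary~\ref{cor:cutoff} in Section~\ref{sec:lower}. We quote the following three classical facts.
\begin{itemize}
\item \textbf{BK inequality} \cite{BK}. Under a product measure on $\{0,1\}^E$ with $E$ finite, the probability that an increasing event $A$ is witnessed by two disjoint sets of coordinates is at most $\P(A)^2$.
\item \textbf{FKG inequality} \cite{FKG}. Under the uniform measure on a finite distributive lattice, two non-increasing functions have non-negative covariance.
\item \textbf{Dyck paths} \cite{BKR}. There are $\Cat(n)=\frac1{n+1}\binom{2n}{n}$ non-negative walks from $0$ to $0$ with $2n$ steps $\pm1$, and the average of their maxima is at most $C\sqrt n$.
\end{itemize}

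\subsection{Open questions}

The representation by paths requires total asymmetry, so our argument does not address the conjecture of \cite{GNS} when particles may jump in both directions. It is also natural to ask whether $d_N(sN^{3/2})$ converges for every $s>0$, and whether the limit can be expressed through the open KPZ fixed point of \cite{LYZ}.

\section{The open TASEP as a particle system}\label{sec:particles}

\subsection{The canonical coupling}

We refer to $x\in\{0,\dots,N\}$ as \textbf{columns}. On the lines $\{x\}\times[0,\infty)$, place independent Poisson processes of \textbf{marks}, with rate $\alpha$ for $x=0$, rate $\beta$ for $x=N$, and rate $1$ otherwise. A mark in column $0$ sets $\eta(1)=1$, and a mark in column $N$ sets $\eta(N)=0$. A mark in any other column $x$ sorts the pair $(\eta(x),\eta(x+1))$ increasingly. This constructs the TASEP from all initial states at once. Random initial states are always independent of the marks.

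For different parameters, we use the same marks in the columns $[N-1]$. In the columns $0$ and $N$ we use nested sets of marks, so that raising a rate only adds marks. This is the \textbf{canonical coupling}. All updates preserve the componentwise order. Moreover, extra marks in column $0$ only add particles, and extra marks in column $N$ only remove them. Hence, for processes $(\eta_t)$ and $(\eta'_t)$ with parameters $(\alpha,\beta)$ and $(\alpha',\beta')$,
\begin{equation}\label{eq:order}
\alpha\geq\alpha',\quad\beta\leq\beta',\quad\eta_0\geq\eta_0'\qquad\Longrightarrow\qquad\eta_t\geq\eta_t'\ \text{ for all }t\geq0.
\end{equation}
Let $(\eta^{\mathbf0}_t)$ and $(\eta^{\mathbf1}_t)$ have parameters $(\alpha,\beta)$ and start from the empty and the full state. The \textbf{coupling time} $\tau$ is the first time at which they agree. By \eqref{eq:order}, all initial states have merged at time $\tau$. Since disjoint time intervals give independent attempts,
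\begin{equation}\label{eq:coupling}
d_N(kt)\leq\P(\tau>t)^k\qquad\text{for all }t\geq0\text{ and }k\in\N.
\end{equation}

\subsection{An exponential moment of the current}

Let $I_t$ and $O_t$ count the particles which have entered and left the segment by time $t$, respectively.

\begin{lemma}\label{lem:exp}
Let $\alpha,\beta\in(0,1)$, and set $a=(1-\alpha)/\alpha$ and $b=(1-\beta)/\beta$. If $\eta_0$ is uniform on $\Omega_N$, then for all $\eta\in\Omega_N$ and $t\geq0$,
\begin{equation}\label{eq:exp}
\E\big[a^{I_t}b^{O_t};\,\eta_t=\eta\big]=2^{-N}e^{(1-\alpha-\beta)t}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side solves the forward equation in which the gain terms for entries and exits are multiplied by $a$ and $b$. Let $n_{01}$ and $n_{10}$ count the adjacent pairs $01$ and $10$ in $\eta$, so that $n_{01}-n_{10}=\eta(N)-\eta(1)$. The operator in this forward equation maps the constant function $1$ to
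\begin{multline*}
n_{01}+(1-\alpha)\eta(1)+(1-\beta)(1-\eta(N))\\
-n_{10}-\alpha(1-\eta(1))-\beta\eta(N)=1-\alpha-\beta.
\end{multline*}
So both sides of \eqref{eq:exp} solve the same linear system with the same initial value.
\end{proof}

For parameters $(\rho,1-\rho)$, we have $a^{I_t}b^{O_t}=a^{|\eta_t|-|\eta_0|}$, and \eqref{eq:exp} says that the weights $a^{-|\eta|}$ are invariant. This is the well-known fact that the Bernoulli-$\rho$ product measure is stationary for these parameters. Under this measure, $\E[I_t]=\rho(1-\rho)t$.

\section{The open TASEP as a first passage model}\label{sec:heights}

\subsection{Height functions and geodesics}

A \textbf{height function} is a map $h\colon\{0,\dots,N\}\to\Z$ with increments $\pm1$. Its configuration $\eta$ is given by
\[
h(x)-h(x-1)=1-2\eta(x),
\]
and its \textbf{oscillation} is $\osc h:=\max h-\min h$. We lift the TASEP to a process $(h_t)_{t\geq0}$ by letting a mark in column $x$ replace $h(x)$ with $1+\min\{h(y)\colon|y-x|=1\}$. In words, $h(x)$ increases by $2$ if $x$ is a local minimum, where the columns $0$ and $N$ are compared with their single neighbor. In particular,
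\begin{equation}\label{eq:currents}
h_t(0)-h_0(0)=2I_t\qquad\text{and}\qquad h_t(N)-h_0(N)=2O_t.
\end{equation}

A \textbf{path} of \textbf{length} $\ell$ from $(y,s)$ to $(x,t)$ consists of columns $y=x_0,\dots,x_\ell=x$ with $|x_i-x_{i-1}|=1$, and of times $s=t_0\leq t_1\leq\dots\leq t_{\ell+1}=t$. Its \textbf{trace} is $\bigcup_i\{x_i\}\times[t_i,t_{i+1}]$. A path is \textbf{open} if its trace contains no mark, and two paths are \textbf{disjoint} if their traces are. Let $D_{s,t}(y,x)$ be the minimal length of an open path from $(y,s)$ to $(x,t)$, and call a minimizer a \textbf{geodesic}. We write $D_t:=D_{0,t}$.

Here $s$ and $t$ are always times at which none of the processes under consideration has a mark; this holds almost surely for fixed times. A small change of the jump times $t_1,\dots,t_\ell$ keeps a path open, so we may assume the same for them.

\begin{lemma}\label{lem:paths}
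Almost surely, for all such $s\leq t$ and all columns $x$,
\begin{equation}\label{eq:paths}
h_t(x)=\min_y\big(h_s(y)+D_{s,t}(y,x)\big).
\end{equation}
In particular, $D_t(y,\cdot)$ is the height function at time $t$ started from $|\cdot-y|$.
\end{lemma}

\begin{proof}
Cutting and concatenating paths gives $D_{s,t}(y,x)=\min_w(D_{s,u}(y,w)+D_{u,t}(w,x))$ for $s\leq u\leq t$. It thus suffices to treat intervals with at most one mark. If there is none, then $D_{s,t}(y,x)=|x-y|$, and the right-hand side of \eqref{eq:paths} is $h_s(x)$. If there is one mark, in column $z$, then $D_{s,t}(y,x)=\min_{w\neq z}(|y-w|+|w-x|)$. The right-hand side becomes $\min_{w\neq z}(h_s(w)+|w-x|)$, which is the update rule. For the last claim, note that $|\cdot-y|=D_{0,0}(y,\cdot)$.
\end{proof}

Two comparisons follow from \eqref{eq:paths}. First, if every mark of $(h'_t)$ is a mark of $(h_t)$, then
\begin{equation}\label{eq:compare}
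t\mapsto\min_x\big(h_t(x)-h'_t(x)\big)\quad\text{is non-decreasing.}
\end{equation}
Second, consider a \textbf{window} $W=\{y,\dots,y+n\}\subseteq[N-1]$ with $n\geq1$. Allowing only paths inside $W$ in \eqref{eq:paths}, with $s=0$, defines a process $(h^W_t)$ on $W$. It is the height function of a TASEP on $n$ sites with parameters $(1,1)$, started from the restriction of $h_0$, and
\begin{equation}\label{eq:window}
h_t(x)\leq h_t^W(x)\qquad\text{for all }x\in W.
\end{equation}
For this reason, we now take a closer look at the parameters $(1,1)$.

\subsection{Pairs of height functions for $\alpha=\beta=1$}

For height functions $h$ and $g$, write $h\preceq g$ if $h\leq g$ with equality in the columns $0$ and $N$. Let $P_t(h,f):=\P(h_t=f\mid h_0=h)$.

\begin{lemma}\label{lem:pairs}
Let $\alpha=\beta=1$. For all height functions $f,g$ and all $t\geq0$,
\begin{equation}\label{eq:pairs}
\sum_{h\colon h\preceq g}P_t(h,f)=\sum_{g'\colon f\preceq g'}P_t(-g',-g).
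\end{equation}
\end{lemma}

\begin{proof}
We first verify \eqref{eq:pairs} with the generator $Q$ in place of $P_t$. Let $\e_x$ be the indicator function of column $x$. Then $Q(h,h+2\e_x)=1$ for every local minimum $x$ of $h$, and $-Q(h,h)$ is the number of these minima.

Suppose that $f\preceq g$. The left-hand side is the number of local maxima of $f$ in $[N-1]$, minus the number of all local minima of $f$. This equals $-1$, as minima and maxima alternate. Likewise, the right-hand side is the number of local minima of $g$ in $[N-1]$, minus the number of all local maxima of $g$, which is again $-1$.

Suppose that $f\not\preceq g$. The left-hand side counts the local maxima $x$ of $f$ with $f-2\e_x\preceq g$. For such an $x$, parity forces $f(x)=g(x)+2$. Each neighbor $y$ of $x$ then has $g(y)\geq f(y)=g(x)+1$. Hence $x$ is a local minimum of $g$ with $f\preceq g+2\e_x$, and such columns are what the right-hand side counts. The converse follows by replacing $(f,g)$ with $(-g,-f)$.

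With $\Lambda(g,h):=\mathbf 1_{h\preceq g}$ and $\widehat Q(g,g'):=Q(-g',-g)$, we have shown that $\Lambda Q=\widehat Q\Lambda$. These matrices have bounded absolute row sums, so $\Lambda e^{tQ}=e^{t\widehat Q}\Lambda$. This is \eqref{eq:pairs}.
\end{proof}

The first consequence is classical; see \cite{DEHP,DS,SZ}.

\begin{corollary}\label{cor:stationary}
Let $\alpha=\beta=1$ and $\eta_0\sim\mu_N$. Then for all $t\geq0$,
\[
\E[h_t(0)-h_0(0)]\leq\frac t2+\frac tN\qquad\text{and}\qquad\E[\osc h_t]\leq C\sqrt N.
\]
\end{corollary}

\begin{proof}
For $h$ with configuration $\eta$, let $w(\eta):=|\{g\colon h\preceq g\}|$. Sum \eqref{eq:pairs} over all pairs $(f,g)$, up to a common vertical shift, in which $f$ has configuration $\eta$. Normalizing $g(0)=0$ on the left and $f(0)=0$ on the right, we get
\[
\sum_{\zeta\in\Omega_N}w(\zeta)\,\P(\eta_t=\eta\mid\eta_0=\zeta)=w(\eta).
\]
So $\mu_N$ is the law of the configuration of $h$ in a uniform pair $h\preceq g$ with $h(0)=0$.

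Encode such a pair by a walk which makes one step up, then alternately the steps of $g$ and of $-h$, and finally one step down. After $2x+1$ steps, the walk is at $1+g(x)-h(x)$, so this is a bijection to the Dyck paths with $2N+2$ steps. Since $\eta(1)=0$ is equivalent to $h(1)=g(1)=1$, particles enter at rate
\[
\mu_N(\eta(1)=0)=\frac{\Cat(N)}{\Cat(N+1)}=\frac{N+2}{4N+2}\leq\frac14+\frac1{2N}.
\]
By \eqref{eq:currents}, this gives the first bound. The bijection also gives $\E[\max(g-h)]\leq C\sqrt N$. Given $g-h$, the increments of $g+h$ are independent: they vanish where $g-h$ changes, and are uniform on $\{\pm2\}$ elsewhere. Hence $\E[\max|g+h|]\leq4\sqrt N$ by Doob's inequality, and the second bound follows.
\end{proof}

The second consequence says that deep valleys are at least as likely as for a random walk.

\begin{corollary}\label{cor:valley}
Let $\alpha=\beta=1$ and $h_0(x)=x$ for all $x$. For all $t\geq0$ and all integers $0\leq m\leq N/8$, almost surely
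\[
\P\Big(\min h_t\leq\max\big(h_t(0),h_t(N)\big)-m\ \Big|\ h_t(0),h_t(N)\Big)\geq e^{-8m^2/N}.
\]
\end{corollary}

\begin{proof}
Take $g=h_0$ in \eqref{eq:pairs}. The only height function $h\preceq h_0$ is $h_0$ itself, so the left-hand side is $P_t(h_0,f)$. The right-hand side is non-increasing in $f$ with respect to $\preceq$. The height functions with two given endpoint values form a finite distributive lattice under pointwise minimum and maximum, and our event is decreasing on it. By the FKG inequality, it suffices to prove the bound for a uniform element of this lattice.

After a shift and a reflection, the endpoint values are $0$ and $-r$ with $r\geq0$, and we may assume $r<m$. With $k=(N+r)/2$, the reflection principle shows that level $-m$ is reached with probability
\[
\binom{N}{k+m-r}\Big/\binom Nk=\prod_{j=k}^{k+m-r-1}\frac{N-j}{j+1}\geq\Big(\frac{N/2-m}{N/2+m}\Big)^m\geq\Big(1-\frac{4m}N\Big)^m.
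\]
We conclude since $1-u\geq e^{-2u}$ for $u\in[0,\frac12]$.
\end{proof}

\subsection{Growth and fluctuations of the height}

We return to general parameters.

\begin{lemma}\label{lem:growth}
Let $N\geq3$ and $t\geq0$. For all $\alpha,\beta>0$ and any initial law,
\begin{equation}\label{eq:max}
\E[\max h_t-\max h_0]\leq\frac t2+C\Big(\sqrt N+\frac tN\Big).
\end{equation}
If $\alpha\geq\frac{1-\sigma}2$ and $\beta\geq\frac{1+\sigma}2$ for some $\sigma\in[0,1)$, then moreover
\begin{equation}\label{eq:min}
\E[\min h_t-\min h_0]\geq\frac t2(1-\sigma^2)-2\sigma N-8\sqrt N.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=\beta=1$, let $(\bar h_t)$ belong to a stationary copy of the TASEP, with $\bar h_0(0)=0$. By \eqref{eq:compare},
\[
\max h_t-\max h_0\leq\max\bar h_t-\min\bar h_0\leq\bar h_t(0)+\osc\bar h_t+\osc\bar h_0,
\]
and Corollary~\ref{cor:stationary} gives \eqref{eq:max}, for every $N\geq1$. For other parameters, apply this to the window $W=[N-1]$, noting that $\max h_t\leq\max h^W_t+1$ by \eqref{eq:window}.

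For \eqref{eq:min}, let $(\bar h_t)$ instead belong to the stationary TASEP with parameters $(\frac{1-\sigma}2,\frac{1+\sigma}2)$. Now \eqref{eq:compare} gives $\min h_t-\min h_0\geq\bar h_t(0)-\osc\bar h_t-\osc\bar h_0$. Here $\E[\bar h_t(0)]=\frac t2(1-\sigma^2)$. At every fixed time, $\bar h$ has the increments of a random walk with drift $\sigma$, so its mean oscillation is at most $\sigma N+4\sqrt N$ by Doob's inequality.
\end{proof}

These bounds on means already control the fluctuations. The reason is that the height is dominated by two independent variables which have almost the same mean as itself.

\begin{lemma}\label{lem:fluct}
Let $\alpha,\beta\geq\frac12$, and let $\eta_0$ be uniform on $\Omega_N$. For $x\in\{0,N\}$, all $t\geq0$ and all integers $3\leq n\leq N/2-2$,
\[
\E\Big|h_t(x)-h_0(x)-\frac t2\Big|\leq C\Big(\sqrt n+\frac tn\Big).
\]
\end{lemma}

\begin{proof}
For every column $x$, set $H_x:=h_t(x)-h_0(x)$. With parameters $(\frac12,\frac12)$, the TASEP is stationary and $\E[H_x]=t/2$. By \eqref{eq:compare}, we have $\E[H_x]\geq t/2$ in general.

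Let $W^+=\{x+1,\dots,x+n+1\}$ and $W^-=\{x-n-1,\dots,x-1\}$. Whenever $W^\pm\subseteq[N-1]$, we get from \eqref{eq:window} that
\[
H_x\leq X_x^\pm:=h_t^{W^\pm}(x\pm1)-h_0(x\pm1)+2.
\]
By translation and reflection, all $X_x^\pm$ have the same law. Write their mean as $t/2+r$. Then $r\geq0$, and $r\leq C(\sqrt n+t/n)$ by \eqref{eq:max} for the window and Doob's inequality for $h_0$. Since $X_x^\pm-H_x$ is non-negative, we have $\E|X_x^\pm-H_x|\leq r$.

For $z=n+2$, both $X_z^+$ and $X_z^-$ are defined. They are independent, as they use disjoint sets of marks and of increments of $h_0$. By Jensen's inequality,
\[
\E\big|X_z^+-\E[X_z^+]\big|\leq\E|X_z^+-X_z^-|\leq\E|X_z^+-H_z|+\E|X_z^--H_z|\leq2r.
\]
Thus $\E|X_x^\pm-t/2|\leq3r$ whenever $X_x^\pm$ is defined. Using $X_0^+$ and $X_N^-$, we obtain $\E|H_x-t/2|\leq4r$ for $x\in\{0,N\}$.
\end{proof}

\section{Mixing times in the maximal current phase}\label{sec:upper}

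We show that the canonical coupling has a positive chance to succeed within any time of order $N^{3/2}$.

\begin{proposition}\label{pro:coupling}
For every $\delta\in(0,1]$, there exist $q>0$ and $N_0\in\N$ such that for all $\alpha,\beta\geq\frac12$ and all $N\geq N_0$,
\[
\P\big(\tau\leq3\delta N^{3/2}\big)\geq q.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:coupling} and Proposition~\ref{pro:coupling} with $\delta=1$, we have $d_N(3kN^{3/2})\leq e^{-qk}$ for all $k\in\N$. Take $k=\lceil q^{-1}\log(2/\varepsilon)\rceil$.
\end{proof}

\subsection{Coupling times via disjoint geodesics}

For the paths of Section~\ref{sec:heights}, an intersection of geodesics couples the processes exactly, with no time shift.

\begin{lemma}\label{lem:disjoint}
Fix $t>0$. Almost surely on $\{\tau>t\}$, every geodesic from $(0,0)$ to $(0,t)$ is disjoint from every geodesic from $(N,0)$ to $(N,t)$.
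\end{lemma}

\begin{proof}
By Lemma~\ref{lem:paths}, the height functions $D_t(0,\cdot)$ and $D_t(N,\cdot)$ have configurations $\eta^{\mathbf0}_t$ and $\eta^{\mathbf1}_t$. Since $h(N)-h(0)=N-2|\eta|$ for any height function,
\[
2\big(|\eta_t^{\mathbf1}|-|\eta_t^{\mathbf0}|\big)=D_t(0,N)+D_t(N,0)-D_t(0,0)-D_t(N,N).
\]
If the two geodesics share a point, exchanging their parts after this point shows that the right-hand side is at most $0$. As $\eta^{\mathbf1}_t\geq\eta_t^{\mathbf0}$, this forces $\tau\leq t$.
\end{proof}

\begin{lemma}\label{lem:BK}
Fix $t,\ell>0$. Let $A$ be the event that there is an open path of length at most $\ell$ from time $0$ to time $t$, and let $A^{(2)}$ be the event that there are two disjoint such paths. Then $\P(A^{(2)})\leq\P(A)^2$.
\end{lemma}

\begin{proof}
Cut each line $\{x\}\times[0,t]$ into $m$ intervals of equal length, and call an interval free if it has no mark. Let $A^m\subseteq A$ be the event that some path as above meets only free intervals. It is increasing in the independent indicators of being free. Traces are compact, so on $A^{(2)}$ the event $A^m$ has two disjoint witnesses for all large $m$. Apply the BK inequality and Fatou's lemma.
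\end{proof}

\subsection{Intersection of geodesics}

We need to know that all geodesics of duration of order $N^{3/2}$ have about the same length. The proof is given in Section~\ref{sec:uniform}.

\begin{proposition}\label{pro:uniform}
For every $\delta\in(0,1]$, there exist $M\geq1$ and $N_1\in\N$ such that for all $\alpha,\beta\geq\frac12$, all $N\geq N_1$ and all $t\in[\delta N^{3/2},2\delta N^{3/2}]$,
\begin{equation}\label{eq:uniform}
\P\Big(\big|D_t(y,x)-t/2\big|<M\sqrt N\text{ for all columns }x,y\Big)\geq\frac34.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pro:coupling}]
Let $T=\delta N^{3/2}$, take $M$ from Proposition~\ref{pro:uniform}, and set $R:=M\sqrt N$. For integers $k\geq0$, define
\[
A_k:=\Big\{\min_{x,y}D_{T,2T}(y,x)\leq T/2-(4k+1)R\Big\}\qquad\text{and}\qquad p_k:=\P(A_k).
\]
The sequence $(p_k)$ is non-increasing, and $p_0\leq\frac14$ by \eqref{eq:uniform}.

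We first bound $p_k$ from below, shifting time to the interval $[0,T]$. Consider open paths from $(1,0)$ which stay in the window $[N-1]$. Their minimal lengths at time $T$ form the height function of Corollary~\ref{cor:valley} for a segment of size $N-2$. By Proposition~\ref{pro:uniform} for this segment, both endpoint values are at most $T/2+R$ with probability at least $\frac34$. Corollary~\ref{cor:valley} with $m=\lceil(4k+2)R\rceil$ then gives
\begin{equation}\label{eq:gauss}
p_k\geq\tfrac34e^{-8m^2/(N-2)}\geq\exp\big(-9(4k+2)^2M^2\big),
\end{equation}
provided that $N$ is large enough in terms of $k$ and $\delta$.

Next, we claim that
\begin{equation}\label{eq:recursion}
p_{k+1}\leq p_k^2+2\,\P(\tau\leq3T).
\end{equation}
Let $G$ be the event that the bounds in \eqref{eq:uniform}, with $t=T$, hold for both $D_{0,T}$ and $D_{2T,3T}$. It is independent of the marks in $[T,2T]$, and $\P(G)\geq\frac9{16}\geq\frac12$. On $G\cap A_{k+1}$, we can join any two endpoints to the short path in $[T,2T]$. So every geodesic from time $0$ to time $3T$ has length at most $3T/2-(4k+3)R$. Its parts in $[0,T]$ and $[2T,3T]$ each have length at least $T/2-R$, and hence its middle part has length at most $T/2-(4k+1)R$. If in addition $\tau>3T$, then Lemma~\ref{lem:disjoint} provides two disjoint middle parts of this kind. By Lemma~\ref{lem:BK} and independence,
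\[
\P(G)\,p_{k+1}\leq\P(\tau\leq3T)+\P(G)\,p_k^2,
\]
which proves \eqref{eq:recursion}.

Finally, choose $L=L(\delta)\in\N$ so large that
\[
2^{-2^L}<\lambda:=\exp\big(-9(4L+2)^2M^2\big).
\]
For large $N$, we have $p_k\geq\lambda$ for all $k\leq L$ by \eqref{eq:gauss}. Suppose that $\P(\tau\leq3T)\leq\lambda^2/2$. Then \eqref{eq:recursion} gives $2p_{k+1}\leq(2p_k)^2$ for all $k\leq L$, and hence $2p_L\leq(2p_0)^{2^L}\leq2^{-2^L}<\lambda$. This is a contradiction, so the proposition holds with $q=\lambda^2/2$.
\end{proof}

\subsection{Proof of the uniform bound in Proposition~\ref{pro:uniform}}\label{sec:uniform}

The main point is that every initial profile flattens in time of order $N^{3/2}$. To see this, we lower the entry rate slightly below $\frac12$, which draws geodesics into column $0$.

\begin{lemma}\label{lem:flat}
For every $\delta\in(0,1]$, there exist $M_1$ and $N_1$ such that for all $\alpha,\beta\geq\frac12$, all $N\geq N_1$ and all $t\in[\delta N^{3/2},2\delta N^{3/2}]$,
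\[
\P\Big(h_t(x')-h_t(x)\leq M_1\sqrt N\text{ for all }x<x'\text{ and all choices of }h_0\Big)\geq\frac{19}{20}.
\]
\end{lemma}

\begin{proof}
For a constant $K\geq1$ to be chosen, set
\[
\theta:=K/\sqrt N,\qquad\rho:=\tfrac12(1-\tanh\theta),\qquad\kappa:=\max(\beta,1),
\]
so that $(1-\rho)/\rho=e^{2\theta}$. Let $\zeta$ be uniform on $\Omega_N$. In the canonical coupling, consider the following four height processes, all with initial value $0$ in column $0$.
\[
\begin{array}{c|cccc}
\text{process}&f&\tilde f&g&\tilde g\\\hline
\text{parameters}&(\rho,\frac12)&(\frac12,\frac12)&(\rho,\kappa)&(\rho,\kappa)\\
\text{initial configuration}&\zeta&\zeta&\zeta&\text{empty}
\end{array}
\]
We write $\eta^f_u$ for the configuration of $f_u$, and similarly for the others.

\emph{Step 1: the lower entry rate is felt in column $N$.} Multiply \eqref{eq:exp} by $e^{\theta(N-2|\eta|)}$ and sum over $\eta$ to get
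\[
\E\big[e^{\theta f_t(N)}\big]=e^{\frac t2\tanh\theta}(\cosh\theta)^N.
\]
We have $\cosh\theta\leq e^{\theta^2/2}$, and $\tanh\theta\leq\theta-\theta^3/4$ once $N$ is large in terms of $K$. By Markov's inequality,
\[
\P\big(f_t(N)\geq t/2-K\sqrt N\big)\leq\exp\big(-\delta K^3/8+3K^2/2\big).
\]
On the other hand, Lemma~\ref{lem:fluct} with $n=\lfloor N/3\rfloor$ gives $\P(\tilde f_t(N)\leq t/2-K\sqrt N)\leq C/K$. We can thus fix $K=K(\delta)$ such that the event $B:=\{f_t(N)<\tilde f_t(N)\}$ has probability at least $\frac{39}{40}$ for all large $N$.

\emph{Step 2: on $B$, we have $\eta^{\tilde g}_t=\eta^g_t$.} Take a path from time $0$ which attains the minimum in \eqref{eq:paths} for $f_t(N)$. On $B$, it is not open for $\tilde f$, so it visits column $0$. It therefore contains a piece from some point $(0,s)$ to some point $(N,s')$ which meets the columns $0$ and $N$ only in these two points, neither of which is a mark. By minimality, this piece has length $f_{s'}(N)-f_s(0)$. It is also open for $\tilde g$. For $V_u:=\tilde g_u-f_u$, we hence get from \eqref{eq:paths} that
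\[
V_{s'}(N)\leq V_s(0).
\]
By \eqref{eq:order}, we have $\eta_u^{\tilde g}\leq\eta^g_u\leq\eta^f_u$ for all $u$. In particular, $V_u(x)$ is non-decreasing in $x$. Its minimum $V_u(0)$ is non-decreasing in $u$ by \eqref{eq:compare}. It follows that $V_{s'}(N)\leq V_{s'}(0)$, so $V_{s'}$ is constant and the three configurations agree at time $s'$. Since $g$ and $\tilde g$ use the same marks, their configurations still agree at time $t$.

\emph{Step 3: comparison.} By \eqref{eq:order}, the TASEP with parameters $(\alpha,\beta)$ satisfies $\eta_t\geq\eta_t^{\tilde g}$ for every initial state. So on $B$, for all $h_0$ and all $x<x'$,
\[
h_t(x')-h_t(x)\leq g_t(x')-g_t(x)\leq\osc g_t.
\]
Apply Lemma~\ref{lem:growth} to $g$ with $\sigma=\tanh\theta\leq K/\sqrt N$. Subtracting \eqref{eq:min} from \eqref{eq:max}, and using $\E[\osc g_0]\leq4\sqrt N$, we find $\E[\osc g_t]\leq CK^2\sqrt N$. By Markov's inequality, the lemma holds with $M_1=40CK^2$.
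\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:uniform}]
Reflecting the columns by $x\mapsto N-x$ exchanges $\alpha$ and $\beta$, so Lemma~\ref{lem:flat} also holds with $x>x'$ in place of $x<x'$. Hence, with probability at least $\frac{18}{20}$, we have $\osc D_t(y,\cdot)\leq M_1\sqrt N$ for all $y$. Reversing time on $[0,t]$ preserves the law of the marks and exchanges the two arguments of $D_t$. So with probability at least $\frac{16}{20}$, any two values of $D_t$ differ by at most $2M_1\sqrt N$.

It remains to locate one value. Let $\eta_0$ be uniform and $h_0(0)=0$. By \eqref{eq:paths}, there is a column $y$ with
\[
|D_t(y,0)-t/2|\leq|h_t(0)-t/2|+\osc h_0.
\]
By Lemma~\ref{lem:fluct} with $n=\lfloor N/3\rfloor$, the right-hand side has mean at most $C\sqrt N$. It is therefore less than $20C\sqrt N$ with probability at least $\frac{19}{20}$. This gives \eqref{eq:uniform} with $M=2M_1+20C$.
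\end{proof}

\section{Lower bounds on the mixing times}\label{sec:lower}

By Lemma~\ref{lem:fluct}, the process remembers its initial number of particles for a time of order $N^{3/2}$. This yields the lower bound without any information on $\mu_N$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\gamma\in(0,\frac12]$, let $t=\gamma^6N^{3/2}$, and let $\eta_0$ be uniform. We have $|\eta_t|-|\eta_0|=I_t-O_t$. So for large $N$, \eqref{eq:currents} and Lemma~\ref{lem:fluct} with $n=\lfloor\gamma^4N\rfloor$ give
\[
\E\big||\eta_t|-|\eta_0|\big|\leq C\gamma^2\sqrt N.
\]
For $\eta\in\Omega_N$, let $S_\eta$ be the set of configurations whose number of particles differs from $|\eta|$ by at most $\gamma\sqrt N$. Then $\P(\eta_t\in S_{\eta_0})\geq1-C\gamma$ by Markov's inequality. The binomial variable $|\eta_0|$ takes each value with probability at most $N^{-1/2}$. Hence every fixed configuration lies in $S_{\eta_0}$ with probability at most $3\gamma$ for large $N$, and so $\E[\mu_N(S_{\eta_0})]\leq3\gamma$. Averaging over the initial state, we obtain
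\[
d_N(t)\geq\P(\eta_t\in S_{\eta_0})-\E[\mu_N(S_{\eta_0})]\geq1-(C+3)\gamma.
\]
Choose $\gamma=(1-\varepsilon)/(C+3)$. Since $d_N$ is non-increasing, we get $t^N_\mix(\varepsilon)\geq\gamma^6N^{3/2}$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
By Theorem~\ref{thm:lower}, there is some $\delta\in(0,1]$ such that $t^N_\mix(\frac12)\geq6\delta N^{3/2}$ for all large $N$. Take $q$ from Proposition~\ref{pro:coupling} for this $\delta$, and set $\varepsilon=q/2\leq\frac12$. By \eqref{eq:coupling}, for all large $N$,
\[
t^N_\mix(1-\varepsilon)\leq3\delta N^{3/2}\leq\tfrac12\,t^N_\mix(\varepsilon).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen. Order of current variance and diffusivity in the asymmetric simple exclusion process. \emph{Ann. of Math.} 171 (2010), 1237--1265.

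\bibitem{BCY} G.~Barraquand, I.~Corwin and Z.~Yang. Stationary measures for integrable polymers on a strip. arXiv:2306.05983.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{BKR} N.~G.~de Bruijn, D.~E.~Knuth and S.~O.~Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}, Academic Press, 1972, 15--22.

\bibitem{BZ} W.~Bryc and P.~Zatitskii. A two-line representation of stationary measure for open TASEP. arXiv:2403.03275.

\bibitem{BF} A.~Bufetov and P.~L.~Ferrari. Shock fluctuations in TASEP under a variety of time scalings. arXiv:2003.12414.

\bibitem{CN} N.~Cramp\'e and R.~I.~Nepomechie. Equivalent T-Q relations and exact results for the open TASEP. arXiv:1806.07748.

\bibitem{DZ} D.~Dauvergne and L.~Zhang. The directed landscape in half-space. arXiv:2604.10020.

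\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A} 26 (1993), 1493--1517.

\bibitem{DJP} P.~S.~Dey, M.~Joseph and R.~Peled. Longest increasing path within the critical strip. arXiv:1808.08407.

\bibitem{DS} E.~Duchi and G.~Schaeffer. A combinatorial approach to jumping particles. \emph{J. Combin. Theory Ser. A} 110 (2005), 1--29.

\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.

\bibitem{FS} P.~L.~Ferrari and D.~Schmid. Mixing times for the open ASEP at the triple point. arXiv:2501.03951.

\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{GNS} N.~Gantert, E.~Nestoridi and D.~Schmid. Mixing times for the simple exclusion process with open boundaries. \emph{Ann. Appl. Probab.} 33 (2023).

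\bibitem{LYZ} Y.~Liao, Z.~Yang and X.~Zhang. The open KPZ fixed point. arXiv:2612.51041.

\bibitem{S} D.~Schmid. Mixing times for the TASEP in the maximal current phase. arXiv:2104.12745.

\bibitem{SS} D.~Schmid and A.~Sly. Mixing times for the TASEP on the circle. arXiv:2203.11896.

\bibitem{Sep} T.~Sepp\"al\"ainen. Coupling the totally asymmetric simple exclusion process with a moving interface. \emph{Markov Process. Related Fields} 4 (1998), 593--628.

\bibitem{SZ} L.~W.~Shapiro and D.~Zeilberger. A Markov chain occurring in enzyme kinetics. \emph{J. Math. Biol.} 15 (1982), 351--357.

\end{thebibliography}

\end{document}
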